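\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\infs}{\operatorname{inf}_s}
\newcommand{\sups}{\operatorname{sup}_s}
\newcommand{\CC}{\mathbf C}
\newcommand{\cyc}{\mathbf c}

\title{Rigid Powers in Garside Groups: \\ A Short Proof and a Sharp Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Birman, Gebhardt and Gonz\'alez-Meneses proved that if an element of
a Garside group has a power conjugate to a rigid element, then the exponent
can be taken below $\|\Delta\|^3$. They also proved that every pseudo-Anosov
braid has a power, within the same bound, all of whose ultra summit conjugates
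are rigid. Zheng lowered the first bound to $\|\Delta\|^2$. We give a short
proof of both statements from the basic properties of Garside groups and, for
braids, two standard facts of Thurston-Nielsen theory. The only tool is the
action $g\mapsto X^ig\Delta^j$ of $\mathbb Z^2$ on the lattice underlying the
group. The proof gives the bound $\|\Delta\|^2/4$ in the first statement,
where it is sharp, and $\|\Delta\|^2/2$ in the second.
\end{abstract}

\tableofcontents

\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

\section{Introduction}

The conjugacy problem in Artin's braid groups $B_n$ was solved by Garside
\cite{Garside} in 1969, by a method which was later extended to the groups now
named after him \cite{D-P,Dehornoy}. The method attaches to each conjugacy
class a finite set of representatives. Elrifai and Morton \cite{El-M} reduced
Garside's set to the super summit set, and Gebhardt \cite{Gebhardt} reduced it
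further to the ultra summit set. The latter is easiest to understand when its
elements are {\it rigid}, that is, when their normal forms remain normal if
read cyclically.

Many elements have no rigid conjugate. The rigidity theorem of Birman,
Gebhardt and Gonz\'alez-Meneses \cite{BGGM} says that, for a pseudo-Anosov
braid, this can be repaired by passing to a power. It also says that, in any
Garside group, the exponent needed for such a repair is bounded independently
of the element. Their proof follows in detail how normal forms change under
cyclings and powers. Our purpose is to show that this analysis can be avoided,
and that a better bound results.

We first collect everything that will be assumed. Readers who know the subject
may go directly to \S\ref{S:summary}, where the theorem is stated and our
proof is compared with the earlier ones.

\subsection{Garside groups}\label{S:Garside}

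We use the same definition as \cite{BGGM}. A {\it Garside structure} of finite
type on a group $G$ consists of a submonoid $P$ of {\it positive} elements and
an element $\Delta\in P$ such that:
\begin{enumerate}
\item[(A)] The relation $u\preceq v\Leftrightarrow u^{-1}v\in P$ is a lattice
order on $G$. Its greatest lower bound, or gcd, is written $\wedge$.
\item[(B)] The set $[1,\Delta]=\{s:\ 1\preceq s\preceq\Delta\}$ of {\it simple}
elements is finite and generates $G$, and $\Delta^{-1}P\Delta=P$.
\item[(C)] For each $u\in P$, the lengths $n$ of the strict chains
$1\prec u_1\prec\cdots\prec u_n=u$ have a maximum, denoted $\|u\|$.
\end{enumerate}
We fix such a structure. The following consequences are standard
\cite{D-P,Dehornoy}. Some power $\Delta^e$ with $e\geq1$ is central. If
$1\prec u$, then $u\wedge\Delta\neq1$. Every element of $G$ lies in an interval
$[\Delta^p,\Delta^q]$, and these intervals are finite.

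On $B_n$ one may use either the classical structure, where
$\|\Delta\|=n(n-1)/2$, or the dual structure \cite{BKL}, where
$\|\Delta\|=n-1$. In both cases we let $\Delta^e$ be the full twist.

\subsection{Normal forms and summit sets}\label{S:summit}

For $X\in G$, let $p=\inf(X)$ be the largest integer and $q=\sup(X)$ the
smallest integer with $\Delta^p\preceq X\preceq\Delta^q$. Thus
$\inf(X^{-1})=-\sup(X)$. The {\it canonical length} of $X$ is $r=\ell(X)=q-p$.
Its {\it left normal form} is the factorization $X=\Delta^px_1\cdots x_r$
determined by
$$
  \Delta^px_1\cdots x_i=X\wedge\Delta^{p+i}\qquad(0\leq i\leq r).
$$
Its {\it initial factor} is $\iota(X)=X\Delta^{-p}\wedge\Delta$, and its
{\it cycling} is $\cyc(X)=\iota(X)^{-1}X\,\iota(X)$.

\begin{definition}{\rm \cite{BGGM} The element $X$ is {\it rigid} if $r>0$ and
the pair $x_r,\iota(X)$ is left weighted, that is,
$(x_r\,\iota(X))\wedge\Delta=x_r$.}
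\end{definition}

Let $\infs(X)$ be the largest infimum and $\sups(X)$ the smallest supremum of a
conjugate of $X$, and let $\ell_s(X)=\sups(X)-\infs(X)$. The conjugates
attaining both values form the {\it super summit set} $SSS(X)$. It is finite,
nonempty and closed under cycling \cite{El-M,Picantin}. The periodic points of
$\cyc$ in $SSS(X)$ therefore form a nonempty set, the {\it ultra summit set}
$USS(X)$ \cite{Gebhardt}.

\subsection{Pseudo-Anosov braids}\label{S:pA facts}

Two facts from Thurston-Nielsen theory will be needed, and only in
\S\ref{S:pA}.
\begin{enumerate}
\item[(PA1)] A pseudo-Anosov braid $X$ has a dilatation $\lambda(X)>1$, which is
unchanged by conjugation and by multiplication by the full twist. For $j\geq1$,
the braid $X^j$ is pseudo-Anosov and $\lambda(X^j)=\lambda(X)^j$. See
\cite{F-M}.
\item[(PA2)] A braid commuting with a pseudo-Anosov braid $X$ has a positive
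power in $\langle X,\Delta^e\rangle$. Indeed, the centralizer of $X$ is free
abelian of rank two \cite{GM-W}, and so is this subgroup.
\end{enumerate}
The second fact is also the geometric input of \cite{BGGM}.

\subsection{Earlier proofs and a summary of the results}\label{S:summary}

\begin{theorem}\label{T:main}
Let $X$ be an element of a Garside group.
\begin{enumerate}
\item If some power of $X$ is conjugate to a rigid element, then so is $X^m$
for some $m$ with $1\leq m\leq\|\Delta\|^2/4$.
\item If $X$ has a rigid power and $X^t\in SSS(X^t)$ for $1\leq t<\|\Delta\|$,
then $X^m$ itself is rigid for some $m$ with $1\leq m\leq\|\Delta\|^2/4$.
\item If $X$ is a pseudo-Anosov braid, then all elements of $USS(X^m)$ are rigid
for some $m$ with $1\leq m\leq\|\Delta\|^2/2$. If $\ell_s(X)>1$, one can take
$m\leq\|\Delta\|^2/4$.
\end{enumerate}
\end{theorem}

This contains Theorems 3.34, 3.36 and 3.37 of \cite{BGGM}. There the bound is
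$\|\Delta\|^3$, or $\|\Delta\|^2$ for canonical length greater than one, and
part 2 is proved assuming that a longer range of powers are ultra summit.

The shortest earlier proof of part 1 that we know is due to Zheng
\cite[Theorem 7.5]{Zheng}, with the bound $\|\Delta\|^2$. It takes place in a
refined summit set, obtained from a theory of general cycling operations and
their pushforwards, and it quotes from other work the estimates behind the
bound. Estimates of this kind are due to Lee and Lee \cite{LL1,LL2}. Using
stable super summit sets \cite{LL3}, they showed that the limits of
$\inf(X^n)/n$ and $\sup(X^n)/n$ are rational numbers whose denominators $a$ and
$b$ are each at most $\|\Delta\|$.

We use none of these results. We also do without the transport map, the
convexity theorems for summit sets, and the partial rigidity and absolute
factors of \cite{BGGM}. The factors of a normal form appear in just one proof,
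that of Lemma~\ref{L:criterion}.

The idea is to keep $X$ fixed and to study the conjugating element $g$. The
condition that $g^{-1}X^kg$ be rigid is an equation $A(g)\wedge B(g)=g$, where
$A$ and $B$ belong to a group $\mathbb Z^2$ acting on the lattice $G$. From one
solution, a single finite gcd produces a solution $h$ whose orbit is ordered
like a subgroup of the plane (Proposition~\ref{P:plane}). Gcd's of points of
this orbit form an $(a+1)\times(b+1)$ grid between $h$ and $h\Delta$. Hence
$a+b\leq\|\Delta\|$, and the exponent we want is $\operatorname{lcm}(a,b)$.

Parts 1 and 2 need only \S\ref{S:action}, \S\ref{S:roots} and \S\ref{S:bound}.
Part 3 needs in addition three other principal results of \cite{BGGM}, for
which the same action gives short proofs. These are the relation between
cyclings and powers (\S\ref{S:cyclings}), the rigidity of whole ultra summit
sets (\S\ref{S:USS}), and the characterization of elements with a rigid power
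(\S\ref{S:characterization}).

Several ingredients have precedents. Taking gcd's of conjugating elements goes
back to \cite{El-M,F-GM}. The expression of a cycling as a gcd of two
translates of the conjugating element occurs in Zheng's treatment of
pushforwards \cite[\S4]{Zheng}. Lemma~\ref{L:coprime} adapts the usual argument
for coprime elements of a lattice-ordered group, and a similar induction
appears in \cite[\S3]{LL1}. Lemma~\ref{L:criterion} is a reformulation of
\cite[Proposition 3.2]{BGGM}; compare the preferred prefix of \cite{G-GM}.
Corollary~\ref{C:powers} is well known, and Corollary~\ref{C:summit} is a
special case of results in \cite{LL2,LL3}. All of these are proved here. We
have not found elsewhere the construction in Proposition~\ref{P:plane}, the
inequality $a+b\leq\|\Delta\|$, or the proofs given for
Theorems~\ref{T:cyclings} and~\ref{T:USS}.

\section{Cyclings and powers}

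\subsection{An action of $\mathbb Z^2$ on the lattice}\label{S:action}

\begin{definition}{\rm Let $\Gamma=\{T_{i,j}:\ i,j\in\mathbb Z\}$ be the group
$\mathbb Z^2$, written multiplicatively. Given $X\in G$, we let $\Gamma$ act on
$G$ by
$$
   T_{i,j}(g)=X^i\,g\,\Delta^j .
$$
We write $D=T_{0,1}$.}
\end{definition}

The action always refers to the element called $X$ in the statement at hand.
Left multiplications preserve $\preceq$ by (A), and right multiplications by
powers of $\Delta$ preserve it by (B). So $\Gamma$ acts by order automorphisms,
and in particular $T(f\wedge g)=T(f)\wedge T(g)$. Two observations follow at
once. The first is that
\begin{equation}\label{E:dictionary}
\begin{aligned}
  \inf(g^{-1}X^ng)\geq p &\iff g\preceq T_{n,-p}(g),\\
  \sup(g^{-1}X^ng)\leq q &\iff g\preceq T_{-n,q}(g).
\end{aligned}
\end{equation}
The second uses that $\Gamma$ is abelian: for any $T,U\in\Gamma$,
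\begin{equation}\label{E:closed}
  \text{the set } \{g:\ T(g)\wedge U(g)=g\}
  \text{ is $\Gamma$-invariant and closed under $\wedge$.}
\end{equation}
Taking for $U$ the identity, the same holds for $\{g:\ g\preceq T(g)\}$.

\begin{lemma}\label{L:coprime}
If $T(g)\wedge U(g)=g$, then $T^i(g)\wedge U^j(g)=g$ for all $i,j\geq0$.
\end{lemma}

\begin{proof}
From $g\preceq T(g)$ we get $U(g)\preceq TU(g)$. Suppose that
$T^i(g)\wedge U(g)=g$, as is the case for $i=0$. Then
$$
  T^{i+1}(g)\wedge U(g)=T^{i+1}(g)\wedge TU(g)\wedge U(g)=T(g)\wedge U(g)=g.
$$
This settles the case $j=1$. Now apply that case to the pair $U,T^i$.
\end{proof}

\subsection{The conjugating element of an iterated cycling}\label{S:cyclings}

Let $X\in SSS(X)$, $p=\inf(X)$ and $E=T_{1,-p}$. Following \cite{BGGM}, put
$$
  \CC_0=1,\qquad \CC_{n+1}=\CC_n\,\iota(\cyc^n(X)),
$$
so that $\cyc^n(X)=\CC_n^{-1}X\CC_n$. If $\cyc^s(X)=X$, then $\CC_s$ commutes
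with $X$, and $\CC_{s+n}=\CC_s\CC_n$ for all $n\geq0$.

Every $\cyc^n(X)$ has infimum $p$. Hence
$$
  \CC_{n+1}=\CC_n\left(\CC_n^{-1}X\CC_n\Delta^{-p}\wedge\Delta\right)
           =E(\CC_n)\wedge D(\CC_n),
$$
and by induction
\begin{equation}\label{E:binomial}
  \CC_n=\bigwedge_{i=0}^{n}E^iD^{n-i}(1).
\end{equation}
On a closed orbit, only the two extreme terms matter.

\begin{theorem}[{cf.\ \cite[Theorem 2.9]{BGGM}}]\label{T:cyclings}
If $X\in USS(X)$, then for every $n\geq0$,
$$
  \CC_n=E^n(1)\wedge D^n(1)=X^n\Delta^{-np}\wedge\Delta^n .
$$
\end{theorem}

\begin{proof}
Choose $s\geq n$ with $\cyc^s(X)=X$. In the expression (\ref{E:binomial}) for
$\CC_{s+n}$, the terms with $i\geq n$ have gcd $E^n(\CC_s)$, and those with
$i\leq s$ have gcd $D^n(\CC_s)$. Every term is of at least one of these kinds.
Since $\CC_s$ commutes with $X$, we obtain
$$
  \CC_s\CC_n=\CC_{s+n}=E^n(\CC_s)\wedge D^n(\CC_s)
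  =\CC_s\left(E^n(1)\wedge D^n(1)\right).
$$
It remains to cancel $\CC_s$.
\end{proof}

\section{Rigidity}

\subsection{Rigid elements, their powers and their roots}\label{S:roots}

We begin by writing rigidity as an equation.

\begin{lemma}\label{L:criterion}
Let $Y=g^{-1}X^ng$, $A=T_{n,-p}$ and $B=T_{-n,q}$, where $n,p,q\in\mathbb Z$.
The following are equivalent.
\begin{enumerate}
\item $Y$ is rigid, with $\inf(Y)=p$ and $\sup(Y)=q$.
\item $A(g)\wedge B(g)=g$, and neither $A(g)$ nor $B(g)$ equals $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition 2 says that $u=Y\Delta^{-p}$ and $v=Y^{-1}\Delta^q$ are nontrivial
and that $u\wedge v=1$. In that case both are positive, and neither has
$\Delta$ as a prefix, since the other has a nontrivial gcd with $\Delta$. So
each of the two conditions implies $p=\inf(Y)<\sup(Y)=q$, and we may assume
this.

Let $y$ be the last factor of the left normal form of $Y$, so that
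$Y\wedge\Delta^{q-1}=Yy^{-1}$. Then
$$
  u\wedge\Delta=\iota(Y),\qquad
  v\wedge\Delta=Y^{-1}(\Delta^{q-1}\wedge Y)\Delta=y^{-1}\Delta .
$$
Now $u\wedge v=1$ if and only if $u\wedge v\wedge\Delta=1$. After left
multiplication by $y$, the latter reads $(y\,\iota(Y))\wedge\Delta=y$, which is
the definition of rigidity.
\end{proof}

\begin{corollary}\label{C:powers}
If $X$ is rigid and $n\geq1$, then $X^n$ and $X^{-n}$ are rigid,
$\inf(X^n)=n\inf(X)$ and $\sup(X^n)=n\sup(X)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:coprime}, condition 2 passes from $A,B$ to $A^n,B^n$; note that
$g\prec A(g)\preceq A^n(g)$, and likewise for $B$. Exchanging $A$ and $B$ gives
the statement about inverses.
\end{proof}

We turn to roots. The following notation will be used whenever $X$ has a rigid
power.

\begin{definition}\label{D:weight}{\rm Suppose that $X^k$ is rigid, with
$k\geq1$. Put
$$
  \alpha=\frac{\inf(X^k)}{k},\qquad \beta=\frac{\sup(X^k)}{k},\qquad
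  r=\ell(X^k),\qquad A=T_{k,-k\alpha},\qquad B=T_{-k,k\beta}.
$$
The {\it weight} of $T_{i,j}$ is
$$
  w(T_{i,j})=(i\alpha+j,\ i\beta+j).
$$
Weights are compared coordinate by coordinate.}
\end{definition}

Since $\alpha<\beta$, the weight is an injective homomorphism from $\Gamma$ to
$(\frac1k\mathbb Z)^2$. We have $r\geq1$ and
$$
  w(A)=(0,r),\qquad w(B)=(r,0),\qquad w(D)=(1,1).
$$
Moreover $A(1)\wedge B(1)=1$, by Lemma~\ref{L:criterion}.

\begin{proposition}\label{P:plane}
Suppose that $X^k$ is rigid.
\begin{enumerate}
\item If $g\preceq T(g)$ for some $g\in G$, then $w(T)\geq(0,0)$.
\item There is $h\in G$ such that $h^{-1}X^kh$ is rigid and, for all
$T,U\in\Gamma$,
\begin{equation}\label{E:plane}
   T(h)\preceq U(h)\iff w(T)\leq w(U).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $T=T_{i,j}$ and $n\geq1$. By Corollary~\ref{C:powers}, the infimum of
$X^{ikn}$ is $ikn\alpha$ if $i\geq0$, and $ikn\beta$ if $i<0$. In both cases
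$$
  \inf\left(T^{kn}(1)\right)=kn\,\min(i\alpha+j,\ i\beta+j).
$$
On the other hand $g\preceq T^{kn}(g)\preceq T^{kn}(1)\,\Delta^{\sup(g)}$, so
these infima are bounded below as $n$ grows. Hence the minimum is nonnegative.

2. Let $F$ be the finite set of elements of $\Gamma$ whose weight lies in
$[0,r)\times[0,r)$, and define
$$
  h=\bigwedge_{V\in F}V(1).
$$
Any $T$ of nonnegative weight can be written $T=VA^iB^j$ with $V\in F$ and
$i,j\geq0$. Since $1\preceq A(1)$ and $1\preceq B(1)$, this gives
$h\preceq V(1)\preceq T(1)$. Therefore, if $U$ has nonnegative weight,
$$
  h\preceq\bigwedge_{V\in F}UV(1)=U(h).
$$
Together with part 1, this shows that $h\preceq U(h)$ if and only if
$w(U)\geq(0,0)$. Replacing $U$ by $T^{-1}U$ yields (\ref{E:plane}).

Finally, $A(h)\wedge B(h)=h$ by (\ref{E:closed}), while $A(h)\neq h$ and
$B(h)\neq h$ by (\ref{E:plane}). So $h^{-1}X^kh$ is rigid, by
Lemma~\ref{L:criterion}.
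\end{proof}

\begin{corollary}\label{C:summit}
Suppose that $X^k$ is rigid. For every $n\geq1$,
$$
  \infs(X^n)=\lfloor n\alpha\rfloor,\qquad \sups(X^n)=\lceil n\beta\rceil,
  \qquad h^{-1}X^nh\in SSS(X^n).
$$
In particular, every rigid element lies in its super summit set. Also, if
$\ell_s(X)>1$, then $\alpha<\infs(X)+1<\beta$.
\end{corollary}

\begin{proof}
The weight of $T_{n,-p}$ is nonnegative exactly when $p\leq n\alpha$, and that
of $T_{-n,q}$ exactly when $q\geq n\beta$. So the displayed statements follow
from (\ref{E:dictionary}) and Proposition~\ref{P:plane}. For the other two
claims take $k=n=1$, and $n=1$, respectively.
\end{proof}

{\bf Example:} The braid
$X=\sigma_1\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1\sigma_4\sigma_3\cdot
\sigma_1\sigma_4\sigma_3\in B_5$ studied in \cite{BGGM} has a rigid cube, with
infimum $2$ and supremum $6$. So $\alpha=2/3$ and $\beta=2$. The infima
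$0,1,2,2,3$ found there for $X,\dots,X^5$ are the numbers
$\lfloor 2n/3\rfloor$.

\subsection{Ultra summit conjugates of a rigid element}\label{S:USS}

\begin{theorem}[{\cite[Theorem 3.15]{BGGM}}]\label{T:USS}
Let $X\in USS(X)$ with $\ell(X)>1$. If $X$ is conjugate to a rigid element,
then $X$ is rigid.
\end{theorem}

\begin{proof}
Let $p=\inf(X)$, $r=\ell(X)$, $A=T_{1,-p}$ and $B=T_{-1,p+r}$, so that
$AB=D^r$. Choose $g$ such that $g^{-1}Xg$ is rigid. After multiplying $g$ by a
central power of $\Delta$, we have $1\preceq g$. By Corollary~\ref{C:summit},
$g^{-1}Xg$ has the same infimum and supremum as $X$, so $A(g)\wedge B(g)=g$.
Consider
$$
  u_n=A^{(r-1)n}(1)\wedge B^n(1).
$$
This sequence is nondecreasing, as $1\preceq A(1)$ and $1\preceq B(1)$. By
Lemma~\ref{L:coprime}, it lies below $A^{(r-1)n}(g)\wedge B^n(g)=g$. So it takes
a constant value $u$ for all large $n$. By (\ref{E:closed}) we have
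$u\preceq A(u)$ and $u\preceq B(u)$. Hence, for large $n$,
$$
  u\ \preceq\ A(u)\wedge B(u)\ \preceq\ A^{(r-1)n+1}(1)\wedge B^{n+1}(1)
  \ \preceq\ u_{n+1}=u,
$$
where the last inequality uses $r\geq2$. Thus $A(u)\wedge B(u)=u$.

Take $n$ large and such that $\cyc^n(X)=X$. By Theorem~\ref{T:cyclings},
$$
  A^n(u)=A^{rn}(1)\wedge D^{rn}(1)=\CC_{rn}.
$$
So $A(\CC_{rn})\wedge B(\CC_{rn})=\CC_{rn}$, by (\ref{E:closed}). As $\CC_{rn}$
commutes with $X$, we can cancel it and get $A(1)\wedge B(1)=1$. Neither $A(1)$
nor $B(1)$ is trivial, because $X$ is not a power of $\Delta$. By
Lemma~\ref{L:criterion}, $X$ is rigid.
\end{proof}

\subsection{Which elements have a rigid power}\label{S:characterization}

\begin{theorem}[{cf.\ \cite[Theorem 3.21]{BGGM}}]\label{T:characterization}
Let $X\in USS(X)$ with $\ell(X)>1$. The following are equivalent.
\begin{enumerate}
\item $\CC_M=X^t\Delta^s$ for some integers $M\geq1$, $t$ and $s$, with
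$\Delta^s$ central.
\item Some power of $X$ is rigid.
\end{enumerate}
In any relation as in 1, one has $0<t<M$.
\end{theorem}

\begin{proof}
Let $p=\inf(X)$ and $E=T_{1,-p}$, as in \S\ref{S:cyclings}.

Assume 1. The elements $E(1)=X\Delta^{-p}$ and $D(1)=\Delta$ are incomparable,
because $p=\inf(X)$ and $\ell(X)>1$. By (\ref{E:binomial}), $\CC_M$ lies below
both $E^{M-1}D(1)$ and $D^{M-1}E(1)$. It can therefore equal neither $E^M(1)$
nor $D^M(1)$. Put $T=T_{t,s}^{-1}E^M$ and $U=T_{t,s}^{-1}D^M$. Since
$\CC_M=T_{t,s}(1)$, this and Theorem~\ref{T:cyclings} give
$$
  T(1)\wedge U(1)=1,\qquad T(1)\neq1,\qquad U(1)\neq1 .
$$
By Lemma~\ref{L:coprime}, for all $i,j\geq1$ the elements $T^i(1)$ and $U^j(1)$
are nontrivial and have gcd $1$. So they are incomparable, and neither is a
power of $\Delta$.

The first indices of $T$ and $U$ are $M-t$ and $-t$. By what we just saw, both
are nonzero. If they had the same sign, $T^{|t|}(1)$ and $U^{|M-t|}(1)$ would
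differ by a power of $\Delta$ on the right, and would be comparable. Hence
$0<t<M$. Now Lemma~\ref{L:criterion}, applied to $T^t$ and $U^{M-t}$, shows that
$X^{t(M-t)}$ is rigid.

Assume 2, and use the notation of Definition~\ref{D:weight}. (This implication
is not needed for Theorem~\ref{T:main}.) By Corollary~\ref{C:summit}, the
integers $i=ek(\beta-p-1)$ and $j=ek(p+1-\alpha)$ are positive. Let $M=ekr$ and
$V=D^MB^{-j}$. Comparing weights shows that $E^M=VA^i$. By
Theorem~\ref{T:cyclings} and Lemma~\ref{L:coprime},
$$
  \CC_M=V\left(A^i(1)\wedge B^j(1)\right)=V(1).
$$
Both indices of $V$ are multiples of $e$, so this has the form required in 1.
\end{proof}

\subsection{The case of pseudo-Anosov braids}\label{S:pA}

The deduction from Theorem~\ref{T:characterization} is that of
\cite[\S3.4]{BGGM}, except that the dilatation replaces the stable ultra summit
set.

\begin{theorem}\label{T:pA}
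A pseudo-Anosov braid $X\in USS(X)$ with $\ell(X)>1$ has a rigid power. Any
pseudo-Anosov braid has a power which is conjugate to a rigid braid.
\end{theorem}

\begin{proof}
For the first claim, choose $s\geq1$ with $\cyc^s(X)=X$. Then $\CC_s$ commutes
with $X$. By (PA2), some power $\CC_s^{\,j}=\CC_{sj}$ with $j\geq1$ lies in
$\langle X,\Delta^e\rangle$, and Theorem~\ref{T:characterization} applies.

Now let $X$ be any pseudo-Anosov braid. Modulo the full twist there are only
finitely many braids of canonical length at most $1$. By (PA1), the positive
powers of $X$ have distinct dilatations, so $\ell_s(X^j)>1$ for some $j\geq1$.
Apply the first claim to an element of $USS(X^j)$.
\end{proof}

\subsection{The bound on the exponent}\label{S:bound}

Suppose that $X^k$ is rigid. We keep the notation of
Definition~\ref{D:weight} and the element $h$ of Proposition~\ref{P:plane}. Let
$a,b\geq1$ be the denominators of $\alpha,\beta$ in lowest terms. Both divide
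$k$.

\begin{proposition}\label{P:grid}
One has $a+b\leq\|\Delta\|$.
\end{proposition}

\begin{proof}
The first coordinate of a weight can be any element of
$\mathbb Z\alpha+\mathbb Z=\frac1a\mathbb Z$. Multiplying by a power of $A$
keeps it fixed, and makes the second coordinate as large or as small as we
like. The same holds with the coordinates exchanged, using $\frac1b\mathbb Z$
and $B$.

Choose $R,S\in\Gamma$ of nonnegative weight, such that $w(R)$ has first
coordinate $1/a$ and $w(S)$ has second coordinate $1/b$. For $0\leq i\leq a$ and
$0\leq j\leq b$, put
$$
  z_{i,j}=D(h)\wedge AR^i(h)\wedge BS^j(h).
$$
By (\ref{E:plane}), these elements lie between $h$ and $D(h)=h\Delta$, and they
are nondecreasing in $i$ and in $j$. Since $r\geq1$, the coordinatewise minimum
of the weights of $D$, $AR^i$ and $BS^j$ is $(i/a,\,j/b)$. So, by
(\ref{E:plane}) again,
$$
  T(h)\preceq z_{i,j}\iff w(T)\leq(i/a,\ j/b).
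$$
Among the weights of such $T$, the largest first coordinate is $i/a$ and the
largest second coordinate is $j/b$, by the first paragraph. Hence $z_{i,j}$
determines $i$ and $j$, and the chain
$$
  z_{0,0}\prec z_{1,0}\prec\cdots\prec z_{a,0}\prec z_{a,1}\prec\cdots
  \prec z_{a,b}
$$
is strict. Left multiplication by $h^{-1}$ turns it into a chain of length
$a+b$ in $[1,\Delta]$.
\end{proof}

\begin{theorem}\label{T:bound}
Suppose that $X^k$ is rigid, and let $m=\operatorname{lcm}(a,b)$. Then
$m\leq\|\Delta\|^2/4$, and:
\begin{enumerate}
\item If $X^a$ and $X^b$ lie in their super summit sets, then $X^m$ is rigid.
\item For $n\geq1$, the power $X^n$ is conjugate to a rigid element if and only
if $m$ divides $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:grid}, $m\leq ab\leq(a+b)^2/4\leq\|\Delta\|^2/4$.

1. Let $A_0=T_{a,-a\alpha}$ and $B_0=T_{-b,b\beta}$, so that $A=A_0^{k/a}$ and
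$B=B_0^{k/b}$. By Corollary~\ref{C:summit} and (\ref{E:dictionary}), we have
$1\preceq A_0(1)$ and $1\preceq B_0(1)$. These inequalities are strict, because
$A(1)\neq1$ and $B(1)\neq1$. As $m$ divides $k$,
$$
  1\prec A_0^{m/a}(1)\preceq A(1),\qquad 1\prec B_0^{m/b}(1)\preceq B(1).
$$
Since $A(1)\wedge B(1)=1$, the two middle terms have gcd $1$. By
Lemma~\ref{L:criterion}, $X^m$ is rigid.

2. The element $h^{-1}Xh$ has a rigid $k$-th power. By
Corollary~\ref{C:summit}, it has the same $\alpha$ and $\beta$ as $X$, and all
its positive powers are super summit. So $h^{-1}X^mh$ is rigid by part 1, and so
are its positive powers.

Conversely, let $Z$ be a rigid conjugate of $X^n$. Then $Z^k$ is a rigid
conjugate of $X^{nk}$, and Corollaries~\ref{C:powers} and~\ref{C:summit} give
$k\inf(Z)=nk\alpha$ and $k\sup(Z)=nk\beta$. Hence $n\alpha$ and $n\beta$ are
integers, that is, $m$ divides $n$.
\end{proof}

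We can now assemble the rigidity theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
In each part we may assume that $X^k$ is rigid for some $k\geq1$. Indeed, the
sign of the exponent is irrelevant by Corollary~\ref{C:powers}, parts 1 and 3
depend only on the conjugacy class of $X$, and in part 3 we have
Theorem~\ref{T:pA}. Let $m=\operatorname{lcm}(a,b)$.

Parts 1 and 2 follow from Theorem~\ref{T:bound}, since $a,b<\|\Delta\|$ by
Proposition~\ref{P:grid}.

For part 3, let $Z$ be a rigid conjugate of $X^m$. Then $Z^2$ is rigid and
$\ell(Z^2)\geq2$, so $\ell_s(X^{2m})\geq2$. By Theorem~\ref{T:USS}, every
element of $USS(X^{2m})$ is rigid, and $2m\leq\|\Delta\|^2/2$. If $\ell_s(X)>1$,
Corollary~\ref{C:summit} provides an integer $c$ with $\alpha<c<\beta$. Then
$m\alpha<mc<m\beta$ are three integers, so $\ell_s(X^m)=m\beta-m\alpha\geq2$.
In this case Theorem~\ref{T:USS} already applies to every element of
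$USS(X^m)$.
\end{proof}

{\bf Remark:} The bound in part 1 is sharp, as the following variant of a
product example in \cite[\S3]{LL1} shows. Given $a,b\geq1$, take
$G=\mathbb Z^2$, $P=\mathbb N^2$ and $\Delta=(a,b)$, so that $\|\Delta\|=a+b$.
For $X=(-1,1)$, the elements
$$
  X^{ab}\Delta^{b}=(0,\ ab+b^2)\qquad\text{and}\qquad
  X^{-ab}\Delta^{a}=(ab+a^2,\ 0)
$$
have trivial gcd. So $X^{ab}$ is rigid, with $\alpha=-1/a$ and $\beta=1/b$. By
Theorem~\ref{T:bound}, the least exponent is $\operatorname{lcm}(a,b)$. For
$b=a+1$ this equals $\lfloor\|\Delta\|^2/4\rfloor$. We do not claim that the
bounds are sharp in braid groups.

\end{document}
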